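\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate,dsfont,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\1}{\mathds 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp timescales for many-magnon wave packets]{Sharp timescales for many-magnon wave packets\\ in the quantum Heisenberg ferromagnet}
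\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the dynamics of the quantum Heisenberg ferromagnet on a torus of side $L$ with the free dynamics of spin wave theory, for wave packets of any number $n$ of magnons. For the spin-$\frac12$ chain we extend the two-magnon estimate of Kwa\'snicki, Napi\'orkowski, Petrat and Pietruszka to all $n$ and all total momenta, and we show that corrected energies give an approximation valid for all times. For chains of any spin, the worst error up to time $t$ among packets with momenta at most $\eps$ is of exact order $\min\{1,n^2\eps^2(\sqrt t+t/L)\}$, provided $n^2\eps$ is small and $t\ge\eps^{-2}$. In every dimension $d$ and for every spin, most packets evolve freely up to the timescale $L^d/\eps^2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction.}
Spin wave theory \cite{Bloch} describes a weakly excited ferromagnet as an ideal gas of bosons, the magnons. The description is only approximate: magnons scatter \cite{Dyson,GS} and can form bound states \cite{Bethe,Wortis}. Its equilibrium predictions have been proved for the free energy \cite{CGS,NS,Klippel} and for the lowest energy levels \cite{NSS}. Here we ask for how long it predicts the time evolution correctly.

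This question was studied by Kwa\'snicki, Napi\'orkowski, Petrat and Pietruszka \cite{KNPP}, whose theorem is the closest earlier result. They consider two magnons in the spin-$\frac12$ chain of length $L$, with total momentum $2\pi K/L$, where $K$ is fixed and $L$ is large. For packets of momentum scale $\eps$ they bound the norm distance between the true and the free evolution by $C_K(\eps+t\eps^2/L)$. They also give a heuristic argument for the timescale $L^d/\eps^2$ for two-magnon states in any dimension and for any spin.

We remove the restrictions on the number of magnons and on the total momentum. We then treat all spins and find matching upper and lower bounds in one dimension. These contain a second timescale, $(n\eps)^{-4}$, which is invisible for two magnons at fixed $K$. Finally, we prove that $L^d/\eps^2$ is a valid timescale for most packets in every dimension.

The proof in \cite{KNPP} reduces the problem to one relative coordinate, which is possible only for two magnons. We work with all magnons at once. Only the first of our three theorems uses integrability.

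\subsection{Quantum Heisenberg model and spin waves.}
Let $\Lambda=(\Z/L\Z)^d$ with $L\ge3$, and let $S\in\{\frac12,1,\frac32,\dots\}$. On $\bigotimes_{x\in\Lambda}\mathbb C^{2S+1}$ consider
\[
H=\sum_{\langle x,y\rangle}\big(S^2-\mathbf S_x\cdot\mathbf S_y\big),
\]
with one term for each nearest neighbor bond. Let $\Omega$ be the ground state with all spins down. Momenta lie in $\Lambda^*=\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$, and $\omega(p)=2\sum_{a=1}^d(1-\cos p^a)$.

Throughout, $n\ge2$ and $N=\binom n2$. Let $\F_n$ be the space of symmetric functions in $\ell^2(\Lambda^n)$, and let $\hat\phi$ be the unitary Fourier transform of $\phi$. The free Hamiltonian $H_0$ multiplies $\hat\phi$ by
\[
E(\bp)=S\sum_{j=1}^n\omega(p_j).
\]
To $\phi\in\F_n$ we attach the spin wave packet
\[
J\phi=\big(n!\,(2S)^n\big)^{-1/2}\sum_{\bx\in\Lambda^n}\phi(\bx)\,S^+_{x_1}\cdots S^+_{x_n}\Omega .
\]
The difference between its true and its free evolution is $D(t)\phi$, where
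\[
D(t)=e^{-itH}J-Je^{-itH_0}.
\]
For $2\pi/L\le\eps\le1$, let $\F_{n,\eps}\subset\F_n$ consist of those $\phi$ for which $\hat\phi$ is supported in $\{\max_{j,a}|p_j^a|\le\eps\}$. We write $\|\cdot\|_\eps$ for the norm of an operator restricted to $\F_{n,\eps}$. We will see that $\|J\|\le1$ and
\begin{equation}\label{eq:iso}
\|J\phi\|^2\ge(1-n^2\eps^d)\|\phi\|^2\qquad(\phi\in\F_{n,\eps}).
\end{equation}

\subsection{Main results.}
For $d=1$ put
\[
\Gamma(p,p')=\cos\tfrac{p+p'}2-\cos\tfrac{p-p'}2=-2\sin\tfrac p2\sin\tfrac{p'}2,
\qquad
\gamma(p,p')=\frac{\Gamma(p,p')}{\sin\frac{p-p'}2}.
\]
Write $\Gamma_{jl}=\Gamma(p_j,p_l)$ and $\gamma^*_{jl}=\min\{1,|\gamma(p_j,p_l)|\}$, with $\gamma^*_{jl}=1$ if $p_j=p_l$. Set
\[
\Theta(\bp)=\Big(N\sum_{j<l}(\gamma^*_{jl})^2\Big)^{1/2}\ \ge\ \sum_{j<l}\gamma^*_{jl}.
\]

\begin{theorem}\label{thm:1}
Let $d=1$ and $S=\frac12$. There is an absolute constant $C$ such that, for all $n$, $L$, $t\ge0$ and $\phi\in\F_n$,
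\begin{equation}\label{eq:1a}
\|D(t)\phi\|\le Cn^2\Big(\|\gamma^*_{12}\hat\phi\|+\frac tL\|\Gamma_{12}\hat\phi\|\Big).
\end{equation}
Moreover, there is a real symmetric function $\E(\bp)$, independent of $\phi$, with
\begin{equation}\label{eq:1b}
\Big|\E-E-\frac4L\sum_{j<l}\Gamma_{jl}\cos\tfrac{p_j+p_l}2\Big|\le\frac{C\min\{1,\Theta\}}L\sum_{j<l}|\Gamma_{jl}|,
\end{equation}
such that, with $\E$ acting as a Fourier multiplier,
\begin{equation}\label{eq:1c}
\sup_{t\in\R}\big\|e^{-itH}J\phi-Je^{-it\E}\phi\big\|\le Cn^2\|\gamma^*_{12}\hat\phi\|.
\end{equation}
\end{theorem}

The weight $\gamma^*$ penalizes magnons with nearly equal momenta. The next theorem has no such weight.

\begin{theorem}\label{thm:2}
Let $d=1$, let $S$ be arbitrary, and put $G(t)=\sqrt t+t/L$. There are $c,C>0$, depending only on $S$, with the following properties.
\begin{enumerate}[(a)]
\item For all $n$, $L$, $t\ge0$ and $\phi\in\F_n$,
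\[
\|D(t)\phi\|\le Cn\,G(t)\,\|H_0\phi\|.
\]
\item If $2\pi/L\le\eps\le c/n^2$ and $t\ge\eps^{-2}$, then
\[
c\min\{1,n^2\eps^2G(t)\}\le\sup_{0\le s\le t}\|D(s)\|_\eps\le C\min\{1,n^2\eps^2G(t)\}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:3}
Let $d$ and $S$ be arbitrary, $2\pi/L\le\eps\le1$ and $T>0$. There is an operator $W\ge0$ on $\F_{n,\eps}$ such that
\[
\sup_{0\le t\le T}\|D(t)\phi\|^2\le\scp\phi{W\phi}\quad(\phi\in\F_{n,\eps}),\qquad
\frac{\operatorname{Tr}W}{\dim\F_{n,\eps}}\le C_n\frac{T\eps^2}{L^d},\qquad
\|W\|\le C_nT\eps^{d+2}.
\]
The constant $C_n$ depends only on $n$, $d$ and $S$.
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}[(a)]
\item Theorems \ref{thm:1} and \ref{thm:2} contain \cite[Theorem 1]{KNPP}, with an absolute constant and for all $L\ge K^2/\eps$. The packet there is $J\phi$ with $\phi=\sum_kc_{K,k}\phi_k$, where $\phi_k$ is the symmetrized plane wave with momenta $\frac{2\pi}L(\frac K2\pm k)$. The $\phi_k$ with $k\ne0$ are orthonormal. For that part $\phi'$ of $\phi$, the two hypotheses of \cite{KNPP} give $\|\Gamma_{12}\hat\phi'\|\le\eps^2$ and $\|\gamma^*_{12}\hat\phi'\|\le4\pi\eps$. Thus \eqref{eq:1a} bounds its error by $C(\eps+t\eps^2/L)$ for every $K$ and $L$. The mode $k=0$ has $|c_{K,0}|\le1$ and energy at most $\pi^2K^2/L^2$. By Theorem \ref{thm:2}(a) it contributes at most $C(L+t/L)K^2/L^2\le C(\eps+t\eps^2/L)$.
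\item By Theorem \ref{thm:2}(b), in the regime stated there the free evolution describes all packets in $\F_{n,\eps}$ if and only if
\[
t\ll\min\big\{(n\eps)^{-4},\ L\,(n\eps)^{-2}\big\}.
\]
In particular, the bound of \cite{KNPP} does not extend to all two-magnon packets of small momentum. For small fixed $\eps$, the error reaches order one at $t\asymp\eps^{-4}$, however large $L$ is.
\item Let $0<\alpha<1$. By Markov's inequality, Theorem \ref{thm:3} bounds the squared error by $C_nT\eps^2/(\alpha L^d)$ for all but a fraction $\alpha$ of the vectors in any orthonormal basis of $\F_{n,\eps}$, for example the symmetrized plane waves. The same bound holds for every unit vector in a spectral subspace of $W$ of dimension at least $(1-\alpha)\dim\F_{n,\eps}$.
\item Two questions are not settled here. The first is whether Theorem \ref{thm:1} has an analogue for $S\ge1$ and $n\ge3$; for $n=2$ see Remark \ref{rem:spin}. The second is the exact order of the worst error when $d\ge2$.
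\end{enumerate}
\end{remark}

\subsection{Optimality.}
The term $t\eps^2/L$ in \cite{KNPP} is sharp. Take $n=2$, $S=\frac12$, fixed $K$, small $\eps$, large $L$, and a normalized packet with $\eps/2\le|p_j|\le\eps$. Then \eqref{eq:1b} gives $\E-E\asymp\eps^2/L$ on the support of $\hat\phi$. By \eqref{eq:1c} and \eqref{eq:iso},
\[
\|D(t)\phi\|\ge c\,t\eps^2/L-C\eps\qquad(0\le t\le cL/\eps^2).
\]
In higher dimensions we have the following examples.

\begin{proposition}\label{prop:opt}
Let $n=2$, $d\ge2$, and let $S$ be arbitrary. Fix an integer $\ell\ge0$ for which $\Sigma=\{2\pi k/L:k\in\Z^d,\ |k|^2=\ell\}$ has $R>0$ elements. Let $p=p(L)$ be a positive multiple of $2\pi/L$ with $p^2\log L\to0$. If $\ell>0$, assume also that $p^2L^{4-d}\to\infty$. Put
\[
\phi(x,y)=R^{-1/2}L^{-d}\,e^{ip\sum_a(x^a+y^a)}\sum_{q\in\Sigma}e^{iq\cdot(x-y)}.
\]
Then, for each $\tau>0$, $\|D(\tau L^d/p^2)\phi\|\to|e^{idR\tau}-1|$ as $L\to\infty$.
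\end{proposition}

Here $\|\phi\|=1$ and $\phi\in\F_{2,\eps}$ with $\eps/p\to1$. For $\ell=0$ and $\eps=p=2\pi/L$, the dimension of $\F_{2,\eps}$ stays bounded. Hence the timescale in Theorem \ref{thm:3} cannot be improved uniformly in $\eps$ and $L$. For $d=2,3$ we may take $p\asymp L^{-1/4}$ and $R$ arbitrarily large. Some packets then fail at an arbitrarily small multiple of $L^d/\eps^2$, so exceptional packets are unavoidable.

\subsection{Organization of the article and strategy of proof.}
Section \ref{sec:red} rewrites the model as a system of labeled particles and derives the identity $HJ-JH_0=JV$. Here $V$ is Dyson's pair interaction \cite{Dyson}.

Section \ref{sec:spec} contains the spectral analysis. For Theorem \ref{thm:1} we construct Bethe eigenfunctions close to plane waves. For Theorem \ref{thm:2} the key step is Proposition \ref{prop:window}: in a narrow window of low energies, two interacting magnons meet no more often than the bound for free ones allows, uniformly in $n$. Its use follows Kato's theory of smooth perturbations \cite{Kato}, which was applied to weakly coupled many-body systems in \cite{IO}. Our interaction is not weak at short distances, and Lemma \ref{lem:obs} serves to restrict it to low energies.

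Section \ref{sec:proof} proves the main results. Appendix \ref{app} supplies two elementary operator bounds.

\medskip
\noindent{\bf Notation.} Constants $c,C$ depend only on $d$ and $S$ and may change between lines. We write $\chi_M=\1(H_0\le M)$ and $\phi_s=e^{-isH_0}\phi$. The operators $\Pi_r$ and $A$ multiply by the indicators of $\{x_1-x_2=r\}$ and $\{x_1\sim x_2\}$, where $\sim$ means nearest neighbors. The forward difference in $x_j^a$ is $\nabla_j^a$. The one-particle heat kernel is $h_\beta(x)=L^{-d}\sum_pe^{ip\cdot x-\beta S\omega(p)}$.

\section{Reduction to a particle problem}\label{sec:red}

\subsection{Labeled particles.}
We use the representation of $H$ by random transpositions; see \cite{Toth}. Write each spin as a sum of $2S$ spins $\frac12$, restricted to symmetric tensors. The new spins sit on the vertices $v=(x,\alpha)\in\mathbb V=\Lambda\times\{1,\dots,2S\}$. Two vertices are adjacent if their sites are neighbors. If $\tau_e$ exchanges the endpoints of the edge $e$, then
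\[
H=\frac12\sum_e(1-\tau_e),\qquad\scp\Phi{H\Phi}=\frac14\sum_e\|\Phi-\tau_e\Phi\|^2 .
\]
Let $\X$ be the set of $n$-tuples $\bv$ of distinct vertices, with sites $\bx$. A symmetric $\Psi\in\ell^2(\X)$ is identified isometrically with the state $(n!)^{-1/2}\sum_\bv\Psi(\bv)s^+_{v_1}\cdots s^+_{v_n}\Omega$. Then
\[
(J\phi)(\bv)=(2S)^{-n/2}\phi(\bx).
\]
These formulas define $H$ and $J$ on non-symmetric functions too. Clearly $\|J\|\le1$, and $e^{-\beta H}$ is a symmetric Markov operator.

\begin{lemma}
We have $HJ-JH_0=JV$ with $V=\sum_{i<j}V_{ij}$. The operator $V_{ij}$ acts on the variables $(x_i,x_j)=(x,y)$ by
\[
(V_{ij}\phi)(x,y)=\tfrac12\1_{x\sim y}\big[\phi(x,x)+\phi(y,y)-\phi(x,y)-\phi(y,x)\big].
\]
\end{lemma}

\begin{proof}
In $JH_0\phi$, each particle jumps with rate $\frac12$ to each adjacent vertex. The jumps to empty vertices occur in $HJ\phi$ as well. For two adjacent particles, $H$ has one exchange in place of two jumps. The difference is half of
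\[
[\phi(x,y)-\phi(y,x)]-[\phi(x,y)-\phi(y,y)]-[\phi(x,y)-\phi(x,x)].\qedhere
\]
\end{proof}

\subsection{Basic identities and bounds.}
The lemma gives Duhamel's formula
\begin{equation}\label{eq:duh}
D(t)\phi=-i\int_0^te^{-i(t-s)H}JV\phi_s\,ds .
\end{equation}
Let $Q=\1(H\le M)$ and $\phi=\chi_{M/2}\phi$. Iterating $(1-Q)J=H^{-1}(1-Q)(JV+JH_0)$ gives the convergent series
\begin{equation}\label{eq:syl}
(1-Q)J\phi=\sum_{k\ge0}H^{-k-1}(1-Q)JVH_0^k\phi .
\end{equation}
For symmetric $\Psi$ and $\phi$, all pairs contribute equally to $\scp\Psi{JV\phi}$. Hence
\begin{equation}\label{eq:dual}
|\scp\Psi{JV\phi}|\le N\|A\Psi\|\,\|V_{12}\phi\|,\qquad
\|V_{12}\phi\|^2=\frac12\sum_a\|\Pi_0\nabla_1^a\nabla_2^a\phi\|^2 .
\end{equation}
For a Fourier multiplier $F(\bp)$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:restr}
\|\Pi_rF\|^2\le\sup_{P,p_3,\dots,p_n}L^{-d}\sum_{p_1+p_2\equiv P}|F(\bp)|^2 .
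\end{equation}
The number $m$ of one-particle momenta allowed in $\F_{n,\eps}$ satisfies $(\eps L/2\pi)^d\le m\le(\eps L)^d$. Thus $\|\Pi_0\|_\eps^2\le\eps^d$. This proves \eqref{eq:iso}, because $\|\phi\|^2-\|J\phi\|^2\le N\|\Pi_0\phi\|^2$. It also gives
\begin{equation}\label{eq:Veps}
\|V_{12}\|_\eps\le C\eps^{2+d/2}.
\end{equation}
Finally, let $d=1$ and $\phi\in\F_n$. By symmetry, $N\|\nabla_1\nabla_2\phi\|^2=\sum_{i<j}\scp{\hat\phi}{\omega(p_i)\omega(p_j)\hat\phi}$, so
\begin{equation}\label{eq:grad}
N\|\nabla_1\nabla_2\phi\|\le n\|H_0\phi\|.
\end{equation}

\section{Spectral analysis of the Hamiltonian}\label{sec:spec}

\subsection{Bethe states near plane waves.}
In this subsection $d=1$ and $S=\frac12$. Put $\theta=\arctan\gamma$, an antisymmetric function of two momenta. We use Bethe's theorem \cite{Bethe} in the following form. Let $k_1,\dots,k_n\in\R$ be distinct modulo $2\pi$, and suppose that $e^{iLk_j}=\prod_{l\ne j}e^{2i\theta(k_j,k_l)}$ for all $j$. For distinct $x_j\in\{1,\dots,L\}$ define
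\begin{equation}\label{eq:bethe}
\psi_\bk(\bx)=\sum_{\sigma\in\mathfrak S_n}\exp\Big(i\sum_jk_{\sigma j}x_j+i\sum_{j<l}\sgn(x_l-x_j)\,\theta(k_{\sigma j},k_{\sigma l})\Big).
\end{equation}
Then $H\psi_\bk=E(\bk)\psi_\bk$. (To check the sign of $\theta$, note that Bethe's contact condition $\psi(x,x)+\psi(x+1,x+1)=2\psi(x,x+1)$ reads $\cos\frac{k_1+k_2}2\cos\theta=\cos(\frac{k_1-k_2}2-\theta)$.) We do not need completeness of these states.

\begin{proposition}\label{prop:roots}
For each $\bp\in(\Lambda^*)^n$ with $\Theta(\bp)\le\frac1{10}$ there is $\bk=\bk(\bp)\in\R^n$, with entries distinct modulo $2\pi$, such that
\begin{equation}\label{eq:roots}
k_j=p_j+\frac2L\sum_{l\ne j}\theta_{jl},\qquad\theta_{jl}:=\theta(k_j,k_l),\qquad|\theta_{jl}|\le2\gamma^*_{jl}.
\end{equation}
The map $\bp\mapsto\bk$ can be chosen to commute with permutations, and $\E(\bp)=E(\bk)$ satisfies \eqref{eq:1b}.
\end{proposition}

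\begin{proof}
The $p_j$ are distinct, so $|\sin\frac{p_j-p_l}2|\ge2/L$. Likewise $|\sin\frac{p_j}2|\ge2/L$ unless $p_j=0$. Consider the box
\[
|k_j-p_j|\le\frac4L\sum_{l\ne j}\gamma^*_{jl}\qquad(j=1,\dots,n).
\]
Each right-hand side is at most $4\Theta/L$, and it vanishes if $p_j=0$. On the box we therefore have
\begin{equation}\label{eq:rel}
\big|\sin\tfrac{k_j}2-\sin\tfrac{p_j}2\big|\le\Theta\big|\sin\tfrac{p_j}2\big|,\qquad
\big|\sin\tfrac{k_j-k_l}2-\sin\tfrac{p_j-p_l}2\big|\le2\Theta\big|\sin\tfrac{p_j-p_l}2\big|.
\end{equation}
It follows that $|\theta(k_j,k_l)|\le2\gamma^*_{jl}$ and $\theta(k_j,k_l)=\gamma(p_j,p_l)(1+O(\Theta))$. So the right-hand side of the equation in \eqref{eq:roots} maps the box continuously into itself, and Brouwer's theorem gives a solution. Choose one solution for one $\bp$ in each permutation orbit, and extend by permutation.

By the mean value theorem there is $\xi$ in the box with
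\[
E(\bk)-E(\bp)=\sum_j(k_j-p_j)\sin\xi_j=\frac4L\sum_{j<l}\theta_{jl}\sin\tfrac{\xi_j-\xi_l}2\cos\tfrac{\xi_j+\xi_l}2 .
\]
By \eqref{eq:rel}, each summand equals $\Gamma_{jl}\big(\cos\frac{p_j+p_l}2+O(\Theta)\big)$.
\end{proof}

\subsection{States of low energy.}
The next three lemmas control how often two particles meet. Pair density bounds of this kind appear in \cite{CGS,NS}, and related trace and extension inequalities in \cite{NSS}. We prove the versions that we need.

\begin{lemma}\label{lem:heat}
For all $d$, $n$ and $M>0$, we have $\|A\,\1(H\le M)\|^2\le C(M^{d/2}+L^{-d})$.
\end{lemma}

\begin{proof}
We first derive a case of Liggett's comparison inequality \cite[Ch.~VIII]{Liggett}. Let $g$ be the indicator of the two endpoints of a bond of $\Lambda$. Put $g_s=h_s*g$ and $\phi(\bx)=g(x_1)g(x_2)$. Then
\[
Ve^{-sH_0}\phi=\tfrac12\1_{x_1\sim x_2}\big(g_s(x_1)-g_s(x_2)\big)^2\ge0 .
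\]
Duhamel's formula in imaginary time gives $e^{-\beta H}J\phi\le Je^{-\beta H_0}\phi$ pointwise. Summing over the bonds, we obtain
\[
e^{-\beta H}\1_{x_1\sim x_2}\le4d\max h_\beta\le C(\beta^{-d/2}+L^{-d}).
\]
By Jensen's inequality, $|e^{-\beta H}\Phi|^2\le e^{-\beta H}|\Phi|^2$. Hence $\|Ae^{-\beta H}\|^2\le C(\beta^{-d/2}+L^{-d})$. Take $\beta=1/M$.
\end{proof}

For the rest of this section $d=1$. For $\Phi\in\ell^2(\X)$ put
\[
\mathcal Q_i(\Phi)=\sum_{\bv\in\X}\ \sum_{e\ni v_i}|\Phi(\bv)-\Phi(\tau_e\bv)|^2 .
\]
An edge carries at most two particles, so $\sum_i\mathcal Q_i(\Phi)\le8\scp\Phi{H\Phi}$. If $\Phi$ is symmetric, then $\mathcal Q_1(\Phi)\le\frac8n\scp\Phi{H\Phi}$.

\begin{lemma}\label{lem:sob}
For all $\Phi\in\ell^2(\X)$, $i\ne j$, $r\in\Lambda$ and $0<a\le L$,
\[
\|\1_{x_i-x_j=r}\Phi\|^2\le\frac4a\|\Phi\|^2+a\,\mathcal Q_i(\Phi).
\]
\end{lemma}

\begin{proof}
By reflection we may assume $0\le r\le L/2$. Put $g(r')=\|\1_{x_i-x_j=r'}\Phi\|$. Let $U$ apply the transposition of $v_i=(x_i,\alpha)$ with $(x_i+1,\alpha)$. This is a bijection of $\X$. For $0\le r'\le L-2$ it maps $\{x_i-x_j=r'\}$ into $\{x_i-x_j=r'+1\}$. Therefore
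\[
g(r')\le g(r'+1)+\|\1_{x_i-x_j=r'}(\Phi-\Phi\circ U)\|.
\]
By Cauchy--Schwarz, $g(r)\le g(r+k)+\sqrt{k\mathcal Q_i(\Phi)}$ for integers $0\le k<a/2$. Square this and average over these $k$, of which there are at least $a/2$.
\end{proof}

\begin{lemma}\label{lem:obs}
If $L\ge16n^2$, then for all $\Phi\in\ell^2(\X)$ and $M>0$,
\[
\|\Phi\|^2\le3\|\chi_MJ^*\Phi\|^2+C(M^{-1}+n^3)\scp\Phi{H\Phi}.
\]
\end{lemma}

\begin{proof}
Put $\beta=1/M$, and extend $\Phi$ by zero to $\mathbb V^n$. Let $\mathcal K_i$ act in the variable $v_i$ with the symmetric Markov kernel $\mathcal K(v,v')=h_\beta(x-x')/(2S)$. These operators commute and lie between $0$ and $1$. Also $\scp\Phi{\prod_i\mathcal K_i\Phi}=\scp{J^*\Phi}{e^{-\beta H_0}J^*\Phi}$. Since $1-\prod_i\mathcal K_i\le\sum_i(1-\mathcal K_i)$, we get
\[
\|\Phi\|^2\le\|\chi_MJ^*\Phi\|^2+e^{-1}\|\Phi\|^2+\sum_i\scp\Phi{(1-\mathcal K_i)\Phi}.
\]
The last sum is a Dirichlet form. Separating the jumps within $\X$ from those which enter or leave $\X$, we bound it by
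\begin{equation}\label{eq:jumps}
\frac12\sum_{v,v'}\mathcal K(v,v')\|\Phi-\tau_{vv'}\Phi\|^2+\sum_{i\ne j}\sum_{\bv\in\X}\mathcal K(v_i,v_j)|\Phi(\bv)|^2 .
\end{equation}

For the first term we use the path method of \cite{DS}. Join $(x,\alpha)$ to $(x+r,\alpha')$, where $|r|\le L/2$, by a self-avoiding path of length $l\le|r|+2$, chosen covariantly in $x$. The transposition of the endpoints is a product of transpositions of the edges of the path, each used at most twice. Thus $\|\Phi-\tau_{vv'}\Phi\|^2\le4l\sum_{e\in\mathrm{path}}\|\Phi-\tau_e\Phi\|^2$. The sum over $x$ is at most $16l^2\scp\Phi{H\Phi}$. Since $\sum_rh_\beta(r)|r|^2\le2S\beta$, the first term is at most $C(\beta+1)\scp\Phi{H\Phi}$.

By Lemma \ref{lem:sob} with $a=16n^2$, the second term in \eqref{eq:jumps} is at most $\frac14\|\Phi\|^2+128n^3\scp\Phi{H\Phi}$. The claim follows because $1-e^{-1}-\frac14>\frac13$.
\end{proof}

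\subsection{Narrow energy windows.}
Put $\mu(\eta)=\sqrt\eta+1/L$. The function $\mu(\eta)/\eta$ is decreasing, and it equals $G(t)$ at $\eta=1/t$.

\begin{lemma}\label{lem:free}
Let $I$ be an interval of length $\eta>0$, and let $\operatorname{Im}z=\eta$. For every $r$,
\[
\|\Pi_r\chi_S\1_I(H_0)\|^2\le C\mu(\eta),\qquad
\big\|\Pi_r\chi_S|H_0-z|^{-1/2}\big\|^2\le C\mu(\eta)/\eta .
\]
\end{lemma}

\begin{proof}
If $E(\bp)\le S$, then all $|p_j|\le\pi/3$. Fix $P=p_1+p_2$ and $p_3,\dots,p_n$. As a function of $q=(p_1-p_2)/2$, the energy is $\mathrm{const}-4S\cos\frac P2\cos q$. Its second derivative is at least $S$ for $|q|\le\pi/3$. So $E\in I$ confines $q$ to two intervals of length $C\sqrt\eta$, which contain at most $CL\mu(\eta)$ admissible values. Now \eqref{eq:restr} gives the first bound. Decomposing $|E-z|$ dyadically in \eqref{eq:restr}, we bound the second norm squared by $C\sum_{k\ge0}\mu(2^k\eta)/(2^k\eta)\le C\mu(\eta)/\eta$.
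\end{proof}

\begin{proposition}\label{prop:window}
There is $c_0\in(0,\frac1{16}]$, depending only on $S$, with the following property. For $t>0$ put
\[
\eta=\frac1t,\qquad E_*=E_*(t)=\max\Big\{\frac{c_0}{nG(t)},\ \eta\Big\}.
\]
Let $I\subset[0,E_*]$ be an interval of length at most $\eta$. Then every symmetric $\Psi=\1_I(H)\Psi$ satisfies $\|\Pi_r\Psi\|^2\le C\mu(\eta)\|\Psi\|^2$ for all $r$.
\end{proposition}

\begin{proof}
Write $\mu=\mu(\eta)$ and $G=G(t)$. Let $X$ be the maximum of $\|\Pi_r\Psi\|^2$ over all $r$ and all normalized $\Psi$ as in the statement. Let it be attained at $r_0$ and $\Psi$. We must show $X\le C\mu$.

\smallskip
\noindent\textit{Step 1: the range of parameters.} If $E_*\le n\mu^2$, then $\mathcal Q_1(\Psi)\le8\mu^2$, and Lemma \ref{lem:sob} with $a=1/\mu$ gives $X\le12\mu$. So assume $E_*>n\mu^2$. As $\mu^2\ge\eta$, we have $E_*=c_0/(nG)\le c_0\mu/n$, and hence $n^2\mu<c_0$. With $b=\sqrt{E_*}$, it follows that
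\[
L\ge16n^2,\qquad n^3E_*\le c_0^2,\qquad 1/L\le b\le c_0 .
\]

\noindent\textit{Step 2: localization near $r_0$.} Let $w(r)$ be the average of $e^{iq(r-r_0)}$ over $q\in\Lambda^*\cap[-b,b]$. This function is real, and
\[
w(r_0)=1,\qquad\sum_rw(r)^2\le C/b,\qquad\sum_r|w(r+1)-w(r)|^2\le Cb .
\]
We also write $w$ for multiplication by $w(x_1-x_2)$, and put $\Phi=w\Psi$. The IMS localization identity reads
\[
\scp\Phi{H\Phi}=\operatorname{Re}\scp{w\Psi}{wH\Psi}+\frac14\sum_{e,\bv}\big(w(\bv)-w(\tau_e\bv)\big)^2\operatorname{Re}\big(\overline{\Psi(\bv)}\Psi(\tau_e\bv)\big).
\]
The vector $H\Psi$ is symmetric, lies in the range of $\1_I(H)$, and has norm at most $b^2$. By the definition of $X$,
\[
\|w\Psi\|^2\le CX/b,\qquad\|wH\Psi\|^2\le CXb^3 .
\]
Only the edges at $v_1$ or $v_2$ change $x_1-x_2$, and they change it by at most $2$. So the last sum in the identity is at most $CX\sum_r|w(r+1)-w(r)|^2$. We conclude that
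\begin{equation}\label{eq:ims}
\scp\Phi{H\Phi}\le CbX .
\end{equation}

\noindent\textit{Step 3: passage to the free space.} Lemma \ref{lem:sob} with $a=\kappa/b$, $0<\kappa\le1$, gives
\[
X=\|\Pi_{r_0}\Phi\|^2\le\frac{4b}\kappa\|\Phi\|^2+C\kappa X .
\]
Fixing $\kappa$ small, we get $X\le Cb\|\Phi\|^2$. Lemma \ref{lem:obs} with $M=BE_*$ and \eqref{eq:ims} then yield
\[
X\le Cb\|\chi_MwJ^*\Psi\|^2+C(B^{-1}+c_0^2)X .
\]
Fix $B$ large and take $c_0$ small, so that the last term can be absorbed.

The quantity $\sqrt{E(\bp)}$ is the Euclidean norm of the vector $\sqrt S(e^{ip_j}-1)_j$. Multiplication by $w$ shifts $p_1$ and $p_2$ by at most $b$, so it changes $\sqrt E$ by at most $\sqrt{2S}\,b$. Thus $\chi_Mw=\chi_Mw\chi_{M'}$ with $M'=(\sqrt B+\sqrt{2S})^2E_*$. For small $c_0$ we have $M'\le S$. Using $\sum_r w(r)^2\le C/b$ again, we obtain
\begin{equation}\label{eq:transfer}
X\le C\max_r\|\Pi_r\chi_{M'}J^*\Psi\|^2 .
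\end{equation}

\noindent\textit{Step 4: the resolvent equation.} Take $z\in I+i\eta$ and put $Y=\chi_{M'}|H_0-z|^{-1/2}$. We have
\[
(H_0-z)J^*\Psi=J^*(H-z)\Psi-V^*J^*\Psi,\qquad\|(H-z)\Psi\|\le2\eta .
\]
By \eqref{eq:transfer} and Lemma \ref{lem:free},
\[
\sqrt X\le C\sqrt G\,\|Y(H_0-z)J^*\Psi\|\le C\sqrt G\big(2\sqrt\eta+\|YV^*J^*\Psi\|\big).
\]
The vector $YV^*J^*\Psi$ is symmetric. For normalized $\phi\in\F_n$, we use \eqref{eq:dual}, Lemma \ref{lem:free} and \eqref{eq:grad} to get
\[
|\scp\Psi{JVY\phi}|\le CN\sqrt X\sqrt G\,\|\nabla_1\nabla_2\chi_{M'}\phi\|\le C\sqrt{XG}\,nE_* .
\]
Since $G\eta=\mu$ and $nE_*G=c_0$, this shows $\sqrt X\le C\sqrt\mu+Cc_0\sqrt X$. No constant $C$ above depends on $c_0$, so a final decrease of $c_0$ completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Define $\E$ by Proposition \ref{prop:roots} where $\Theta\le\frac1{10}$, and put $\E=E$ elsewhere. Then \eqref{eq:1b} holds everywhere.

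Suppose first that $\hat\phi$ is supported in $\{\Theta\le\frac1{10}\}$. For distinct $x_j\in\{1,\dots,L\}$ define
\[
(\mathcal B\phi)(\bx)=L^{-n/2}\sum_\bp\hat\phi(\bp)\exp\Big(i\bk(\bp)\cdot\bx+i\sum_{j<l}\sgn(x_l-x_j)\theta_{jl}\Big).
\]
Grouping the $\bp$ into permutation orbits expresses $\mathcal B\phi$ through the eigenfunctions \eqref{eq:bethe}. Hence $e^{-itH}\mathcal B\phi=\mathcal Be^{-it\E}\phi$. By \eqref{eq:roots}, the exponent equals
\[
i\bp\cdot\bx+i\sum_{j<l}u_{jl}(\bx)\theta_{jl}(\bp),\qquad u_{jl}(\bx)=\sgn(x_l-x_j)-\frac{2(x_l-x_j)}L\in[-1,1].
\]
Also $(N\sum_{j<l}\theta_{jl}^2)^{1/2}\le2\Theta\le1$. Lemma \ref{lem:PW} therefore gives $\|(\mathcal B-J)\phi\|\le4\|\Theta\hat\phi\|$. Applying this to $\phi$ and to $e^{-it\E}\phi$, we find
\[
\|e^{-itH}J\phi-Je^{-it\E}\phi\|\le8\|\Theta\hat\phi\|.
\]
If $\hat\phi$ is supported in $\{\Theta>\frac1{10}\}$, the left-hand side is at most $2\|\phi\|\le20\|\Theta\hat\phi\|$. Split a general $\phi$ into these two parts. By symmetry $\|\Theta\hat\phi\|=N\|\gamma^*_{12}\hat\phi\|$, and \eqref{eq:1c} follows.

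Finally, \eqref{eq:1b} and symmetry give $\|(e^{-it\E}-e^{-itE})\hat\phi\|\le CtNL^{-1}\|\Gamma_{12}\hat\phi\|$. Together with \eqref{eq:1c}, this is \eqref{eq:1a}.
\end{proof}

\begin{remark}\label{rem:spin}
For $n=2$ and $\phi\in\F_{2,1}$, the bounds \eqref{eq:1a} and \eqref{eq:1c} hold for every spin, with $C=C(S)$. Put $P=k_1+k_2$ and $q=(k_1-k_2)/2$, and replace $\theta$ by the angle with
\[
\tan\theta=\gamma(k_1,k_2)\,\frac{\cos q}{(2S-1)\cos\frac P2+\cos q}.
\]
The fraction lies in $(0,1]$ on the box used in Proposition \ref{prop:roots}. So the same proof gives \eqref{eq:roots} and $|\E-E|\le C|\Gamma_{12}|/L$. Extend \eqref{eq:bethe} to the diagonal by $\psi_\bk(x,x)=2e^{iPx}(\cos\theta+\sin\theta\tan q)$. The equation $(H_0+V)\psi_\bk=E(\bk)\psi_\bk$ at distance $0$ is this definition, and at distance $1$ it is the formula for $\tan\theta$. Thus $HJ\psi_\bk=E(\bk)J\psi_\bk$. The diagonal values differ from those of the plane wave by a factor $1+O(\theta)$. By \eqref{eq:restr} they add at most $C\|\Theta\hat\phi\|$ to $\|(\mathcal B-J)\phi\|$. The rest of the proof is unchanged.
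\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\textit{Step 1: a general estimate.} Let $t>0$, $G=G(t)$ and $E_*=E_*(t)$. We claim that every $\phi=\chi_{E_*/2}\phi\in\F_n$ satisfies
\begin{equation}\label{eq:general}
\|D(t)\phi\|\le CN\sqrt G\,\bigg[\Big(\int_0^t\|V_{12}\phi_s\|^2ds\Big)^{1/2}+E_*^{-1/2}\sup_{|F|\le1}\|V_{12}F(H_0)\phi\|\bigg].
\end{equation}
Let $Q=\1(H\le E_*)$, and let $\Psi$ be symmetric and normalized. Proposition \ref{prop:window} and Lemma \ref{lem:time} give
\[
\int_0^t\|Ae^{-isH}Q\Psi\|^2ds\le Ct\mu(1/t)=CG .
\]
By \eqref{eq:duh} and \eqref{eq:dual}, $\|QD(t)\phi\|$ is bounded by the first term in \eqref{eq:general}.

For the other part, apply Lemma \ref{lem:sob} with $a=1/\mu(E_*)$. Since $E_*\ge1/t$, we have $\mu(E_*)\le GE_*$, and so
\[
\|AH^{-k-1}(1-Q)\Psi\|^2\le C\mu(E_*)E_*^{-2k-2}\le CGE_*^{-2k-1}.
\]
Insert this in \eqref{eq:syl}, using \eqref{eq:dual} and $H_0^k\phi=(E_*/2)^kF(H_0)\phi$ with $|F|\le1$. This bounds $\|(1-Q)J\phi\|$ and $\|(1-Q)J\phi_t\|$ by the second term in \eqref{eq:general}. The claim follows.

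\smallskip
\noindent\textit{Step 2: the upper bounds.} For $t\le1$, \eqref{eq:duh}, \eqref{eq:dual} and \eqref{eq:grad} give $\|D(t)\phi\|\le tn\|H_0\phi\|$, which suffices. Let $t\ge1$ and $M=c_0/(2nG)$, so that $M\le\min\{S,E_*/2\}$. Then
\[
\|D(t)(1-\chi_M)\phi\|\le2M^{-1}\|H_0\phi\|\le CnG\|H_0\phi\|.
\]
It remains to treat $\phi=\chi_M\phi$. By Lemmas \ref{lem:free} and \ref{lem:time},
\[
\int_0^t\|V_{12}\phi_s\|^2ds\le CG\|\nabla_1\nabla_2\phi\|^2,\qquad
\|V_{12}F(H_0)\phi\|^2\le CGE_*\|\nabla_1\nabla_2\phi\|^2 .
\]
Now \eqref{eq:general} and \eqref{eq:grad} prove (a). The upper bound in (b) follows from $\|H_0\|_\eps\le Sn\eps^2$ and $\|D(s)\|\le2$.

\smallskip
\noindent\textit{Step 3: a trial state.} Put $\delta=n^2\eps^2G(t)$. At $t=\eps^{-2}$ we have $\delta\le2n^2\eps$, which is small by assumption. The supremum in (b) increases with $t$. It is therefore enough to prove the lower bound when $\delta$ is below a small constant.

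Choose $p\in\Lambda^*\cap[\eps/2,\eps]$ and a small constant $\kappa\le1/(8\pi)$. Set
\[
m=1+\Big\lfloor\frac{\kappa L}{\sqrt t}\Big\rfloor,\qquad\rho=\frac mL,\qquad f(x)=(mL)^{-1/2}\sum_{j=0}^{m-1}e^{i(p-2\pi j/L)x},\qquad\phi=f^{\otimes n}.
\]
The momenta of $f$ lie in $[\eps/4,\eps]$, within $2\pi\kappa/\sqrt t\le2\pi\kappa\eps$ of $p$. Thus $\phi\in\F_{n,\eps}$ and $\|\phi\|=1$. Moreover,
\[
\tfrac\kappa2G(t)\le t\rho\le G(t),\qquad\rho\le2\eps .
\]
We have $\phi_s=f_s^{\otimes n}$, where $f_s$ is the free evolution of $f$, and $|f_s|^2\le\rho$. We claim that
\begin{equation}\label{eq:first}
-\operatorname{Re}\scp{J\phi_s}{JV\phi_s}\ge cN\eps^2\rho\qquad(0\le s\le t).
\end{equation}

Indeed,
\[
\scp{J\phi_s}{JV\phi_s}=N\sum_x\pi_x\,\overline{f_s(x)f_s(x+1)}\,\big(f_s(x+1)-f_s(x)\big)^2 .
\]
Here $\pi_x$ is the probability that all $n$ vertices are distinct, when $v_1,v_2$ lie over $x,x+1$ and the others are independent with law $|f_s|^2/(2S)$. So $1-N\rho\le\pi_x\le1$. Replacing $\pi_x$ by $1$ changes the sum by at most $N\rho\cdot\rho\eps^2$. The function $f_s(x+1)-e^{ip}f_s(x)$ has norm at most $2\pi\kappa\eps$. Replacing $f_s(x+1)$ by $e^{ip}f_s(x)$ thus changes the sum by at most $C\kappa\rho\eps^2$. What remains is $-\omega(p)\sum_x|f_s(x)|^4$.

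Expand $\sum_x|f_s|^4$ in momenta. There are at least $m^3/2$ quadruples with $p_1+p_2=p_3+p_4$, each with weight $1/(m^2L)$. By Taylor expansion at $p$, their phases $sS(\omega(p_1)+\omega(p_2)-\omega(p_3)-\omega(p_4))$ are $O(\kappa^2)$. For small $\kappa$ we obtain $\sum_x|f_s|^4\ge\rho/4$. Since $\omega(p)\ge c\eps^2$ and $N\rho\le n^2\eps$, \eqref{eq:first} follows once $\kappa$ and $n^2\eps$ are small. We now fix $\kappa$.

\smallskip
\noindent\textit{Step 4: the lower bound.} Let $y(s)=e^{isH}J\phi_s$. Then $\scp y{\dot y}=i\scp{J\phi_s}{JV\phi_s}$, so \eqref{eq:first} gives
\begin{equation}\label{eq:area}
\Big|\int_0^t\scp y{\dot y}\,ds\Big|\ge c\delta .
\end{equation}
Let $0<\tau\le t$. For small $\delta$, the energy of $\phi$ is at most $Sn\eps^2=S\delta/(nG(t))\le E_*(\tau)/2$. By \eqref{eq:dual} and \eqref{eq:restr}, $\|V_{12}F(H_0)\phi\|\le\eps^2\sqrt\rho$ whenever $|F|\le1$. Apply \eqref{eq:general} at time $\tau$, using $E_*(\tau)\ge1/\tau$ and $G(\tau)\le(\tau/t)^{1/2}G(t)$. This yields
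\[
\|y(s+\tau)-y(s)\|=\|D(\tau)\phi_s\|\le CN\eps^2\sqrt{G(\tau)\,\tau\rho}\le C\delta\,(\tau/t)^{3/4}.
\]

The exponent exceeds $\frac12$, so Young's argument \cite{Young} applies. Let $R_k=\sum_j\scp{y(s_j)}{y(s_{j+1})-y(s_j)}$ with $s_j=jt2^{-k}$, $0\le j<2^k$. The difference $R_{k+1}-R_k$ is a sum of $2^k$ inner products of two adjacent increments of $y$. Hence $|R_{k+1}-R_k|\le C\delta^22^{-k/2}$. The sums $R_k$ converge to the integral in \eqref{eq:area}, and $|R_0|\le\|D(t)\phi\|$. Therefore
\[
\|D(t)\phi\|\ge c\delta-C\delta^2,
\]
which proves the lower bound for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We restrict $D(t)$ and $JV$ to $\F_{n,\eps}$. By \eqref{eq:duh},
\[
\frac d{dt}D(t)^*D(t)=Z(t)+Z(t)^*,\qquad Z(t)=-iD(t)^*JVe^{-itH_0}.
\]
Put $W=\int_0^T|Z(t)+Z(t)^*|\,dt$. Then $D(t)^*D(t)\le W$ for $0\le t\le T$. We estimate the norm and the rank of $Z(t)$.

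Let $M=2Sdn\eps^2$ and $Q=\1(H\le M)$, so that $\|H_0\|_\eps\le M/2$. By \eqref{eq:dual}, \eqref{eq:Veps} and Lemma \ref{lem:heat},
\[
\|JV\|_\eps\le C_n\eps^{2+d/2},\qquad\|QJV\|_\eps\le C_n\eps^{2+d}.
\]
The series \eqref{eq:syl} gives $\|(1-Q)D(t)\|_\eps\le4M^{-1}\|JV\|_\eps$. Hence
\[
\|Z(t)\|\le2\|QJV\|_\eps+4M^{-1}\|JV\|_\eps^2\le C_n\eps^{d+2},
\]
which proves the bound on $\|W\|$.

For $\phi\in\F_{n,\eps}$, the vector $JV\phi$ is determined by the $d$ functions $(\nabla_1^a\nabla_2^a\phi)(x,x,x_3,\dots,x_n)$. They are symmetric in $x_3,\dots,x_n$. In the variable $x$ they contain at most $2^dm$ momenta, where $m\ge(\eps L/2\pi)^d$ is the number of one-particle momenta. Since $\dim\F_{n,\eps}=\binom{m+n-1}n$,
\[
\operatorname{rank}Z(t)\le d\,2^dm\binom{m+n-3}{n-2}\le\frac{d\,2^dn^2}m\dim\F_{n,\eps}.
\]
Thus $\operatorname{Tr}W\le2T\sup_t\big(\|Z(t)\|\operatorname{rank}Z(t)\big)\le C_nT\eps^2L^{-d}\dim\F_{n,\eps}$.
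\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
We use the reduction to the relative coordinate \cite{Wortis,KNPP}. Consider functions $L^{-d/2}e^{ip\sum_a(x^a+y^a)}f(x-y)$, with $f$ invariant under the symmetries of the cube. On these, $H_0$ and $V$ act by
\[
H_0f=4Sd(1-\cos p)f+2S\cos p\,(-\Delta)f,\qquad Vf=\big(f(0)\cos p-f(e_1)\big)\1_{|r|=1},
\]
where $-\Delta$ has symbol $\omega$. For $\nu\ne2d$ outside the spectrum of $-\Delta$, put
\[
g=(-\Delta-\nu)^{-1}\delta_0,\qquad f=g-\frac{\delta_0}{2d-\nu}.
\]
Then $(-\Delta-\nu)f=\1_{|r|=1}/(2d-\nu)$ and $2d\,g(e_1)=(2d-\nu)g(0)-1$. So $f$ is an eigenfunction of $H_0+V$ with eigenvalue $\lambda=4Sd(1-\cos p)+2S\nu\cos p$ if
\begin{equation}\label{eq:secular}
\frac{(2S-1)\cos p}{2d-\nu}+\frac1{2d}=\Big(1-\cos p-\frac\nu{2d}\Big)g(0).
\end{equation}

Take $\nu=(2\pi/L)^2\ell-\sigma p^2L^{-d}$, with $\sigma$ in a compact subset of $(0,\infty)$. The assumptions give $\nu=o(p^2)$ and, for large $L$,
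\[
\omega(q)-\nu=\sigma p^2L^{-d}(1+o(1))\quad(q\in\Sigma),\qquad
|\omega(q)-\nu|\ge c_\ell(|q|^2+L^{-2})\quad(q\notin\Sigma).
\]
Consequently $g(0)=R\sigma^{-1}p^{-2}(1+o(1))+O(\log L)$. The two sides of \eqref{eq:secular} tend to $S/d$ and $R/(2\sigma)$, uniformly in $\sigma$. By the intermediate value theorem there is a solution with $\sigma\to dR/(2S)$.

The modes in $\Sigma$ contribute a term of order $L^dp^{-4}$ to $\|g\|^2$. The other modes contribute $O(L^2\log L)$, which is negligible, and so is the correction $f-g$. Hence the normalized eigenfunction $\tilde\phi$ satisfies $\|\tilde\phi-\phi\|\to0$. We have $HJ\tilde\phi=\lambda J\tilde\phi$, so $e^{-itH}J\phi=e^{-it\lambda}J\phi+o(1)$ uniformly in $t$. On the support of $\hat\phi$,
\[
E-\lambda=2S\cos p\,(\omega(q)-\nu)=dR\,p^2L^{-d}(1+o(1)).
\]
Since $\|J\phi\|\to1$ by \eqref{eq:iso}, the proposition follows.
\end{proof}

\appendix
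\section{Two uniform operator bounds}\label{app}

The first bound uses the power series argument from the theory of nonharmonic Fourier series \cite{DE}.

\begin{lemma}\label{lem:PW}
Let $d=1$, $u:\Lambda^n\to[-1,1]^N$ and $\theta:(\Lambda^*)^n\to\R^N$. Suppose that $\sqrt N|\theta|\le1$ on the support of $\hat\phi$, where $|\cdot|$ is the Euclidean norm. Then
\[
\Big\|L^{-n/2}\sum_\bp\hat\phi(\bp)e^{i\bp\cdot\bx}\big(e^{iu(\bx)\cdot\theta(\bp)}-1\big)\Big\|_{\ell^2(\Lambda^n)}\le2\sqrt N\,\big\||\theta|\hat\phi\big\|.
\]
\end{lemma}

\begin{proof}
Expand the exponential and write $(u\cdot\theta)^k=u^{\otimes k}\cdot\theta^{\otimes k}$. Apply Cauchy--Schwarz in the tensor index, with $|u^{\otimes k}|\le N^{k/2}$, and then Plancherel's theorem to each component. The $k$-th term has norm at most $N^{k/2}\||\theta|^k\hat\phi\|/k!\le\sqrt N\||\theta|\hat\phi\|/k!$. Sum over $k\ge1$.
\end{proof}

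The second bound is a standard finite-time form of Kato's smoothness criterion \cite{Kato}.

\begin{lemma}\label{lem:time}
Let $K$ be a self-adjoint matrix and $B$ a linear map. Suppose that $\|B\1_I(K)\|^2\le X$ for all intervals $I$ of length $1/t$. Then $\int_0^t\|Be^{-isK}\psi\|^2ds\le CtX\|\psi\|^2$.
\end{lemma}

\begin{proof}
The function $\zeta(s)=(2t/s)^2\sin^2(s/2t)$ is at least $\frac12$ on $[0,t]$ and has integral $2\pi t$. Its Fourier transform is supported in $[-1/t,1/t]$. Put $\psi_k=\1_{[k/t,(k+1)/t)}(K)\psi$. The integral
\[
\int_\R\zeta(s)\scp{Be^{-isK}\psi_k}{Be^{-isK}\psi_l}\,ds
\]
vanishes if $|k-l|\ge2$, and otherwise its modulus is at most $2\pi tX\|\psi_k\|\|\psi_l\|$. Sum over $k$ and $l$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bethe} {\sc H. Bethe}, {\em Zur Theorie der Metalle. I. Eigenwerte und Eigenfunktionen der linearen Atomkette}, Z. Phys. 71, 205--226 (1931).
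\bibitem{Bloch} {\sc F. Bloch}, {\em Zur Theorie des Ferromagnetismus}, Z. Phys. 61, 206--219 (1930).
\bibitem{CGS} {\sc M. Correggi, A. Giuliani, R. Seiringer}, {\em Validity of the spin-wave approximation for the free energy of the Heisenberg ferromagnet}, Commun. Math. Phys. 339, 279--307 (2015).
\bibitem{DS} {\sc P. Diaconis, L. Saloff-Coste}, {\em Comparison theorems for reversible Markov chains}, Ann. Appl. Probab. 3, 696--730 (1993).
\bibitem{DE} {\sc R. J. Duffin, J. J. Eachus}, {\em Some notes on an expansion theorem of Paley and Wiener}, Bull. Amer. Math. Soc. 48, 850--855 (1942).
\bibitem{Dyson} {\sc F. J. Dyson}, {\em General theory of spin-wave interactions}, Phys. Rev. 102, 1217--1230 (1956).
\bibitem{GS} {\sc G. M. Graf, D. Schenker}, {\em 2-magnon scattering in the Heisenberg model}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 67, 91--107 (1997).
\bibitem{IO} {\sc R. J. Iorio, M. O'Carroll}, {\em Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials}, Commun. Math. Phys. 27, 137--145 (1972).
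\bibitem{Kato} {\sc T. Kato}, {\em Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162, 258--279 (1966).
\bibitem{Klippel} {\sc A. Klippel}, {\em Free-energy asymptotics of the two-dimensional quantum Heisenberg ferromagnet}, arXiv:2608.25506 (2026).
\bibitem{KNPP} {\sc M. Kwa\'snicki, M. Napi\'orkowski, S. Petrat, M. Pietruszka}, {\em Dynamics of low energy wave packets in the one-dimensional quantum Heisenberg ferromagnet}, arXiv:2610.17883 (2026).
\bibitem{Liggett} {\sc T. M. Liggett}, {\em Interacting Particle Systems}, Springer, New York, 1985.
\bibitem{NSS} {\sc B. Nachtergaele, W. Spitzer, S. Starr}, {\em Asymptotic ferromagnetic ordering of energy levels for the Heisenberg model on large boxes}, arXiv:1509.00907 (2015).
\bibitem{NS} {\sc M. Napi\'orkowski, R. Seiringer}, {\em Free energy asymptotics of the quantum Heisenberg spin chain}, Lett. Math. Phys. 111, 31 (2021).
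\bibitem{Toth} {\sc B. T\'oth}, {\em Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet}, Lett. Math. Phys. 28, 75--84 (1993).
\bibitem{Wortis} {\sc M. Wortis}, {\em Bound states of two spin waves in the Heisenberg ferromagnet}, Phys. Rev. 132, 85--97 (1963).
\bibitem{Young} {\sc L. C. Young}, {\em An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67, 251--282 (1936).
\end{thebibliography}
\end{document}
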